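\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\begin{document}

\title{Covariograms of convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

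\begin{abstract}
Let $K$ be a convex body in $\R^n$ and let $Y_1,Y_2$ be independent random points uniformly distributed in its boundary. Averkov and Bianchi asked whether, for $n=2$, the distribution of $Y_1-Y_2$ determines $K$ up to translations and point reflections. We prove that it does in every dimension, with no regularity assumption. This contrasts with Matheron's covariogram problem, which has counterexamples in every dimension $n\geq4$. The conclusion remains true when surface area is measured in an arbitrary norm, and when the surface encloses an unknown nonnegative bounded density. Thus the modulus of the Fourier transform determines the shape of a filled convex shell, although it does not determine the filling.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n\geq2$, and let $\mu$ be a finite measure carried by $K$. Writing $\check\mu$ for the reflection of $\mu$ at the origin, we call
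\[
g_\mu:=\mu*\check\mu
\]
the \emph{covariogram} of $\mu$. For the Lebesgue measure on $K$ its density is $\vol(K\cap(K+x))$, the classical covariogram of Matheron \cite{Ma}. For a probability measure, $g_\mu$ is the distribution of the difference of two independent samples. Its Fourier transform is $|\hat\mu|^2$, the quantity recorded in a diffraction experiment.

In their study of covariograms generated by valuations, Averkov and Bianchi \cite{AB15} were led to measures concentrated on the boundary of $K$. In \cite[Section~7, Question~(5)]{AB15} they posed the planar case of the following problem, together with its variant in which length is measured in a seminorm.
\smallskip

\textbf{The boundary covariogram problem.} \emph{Let $Y_1,Y_2$ be independent and uniformly distributed in $\bd K$. Can $K$ be recovered from the distribution of $Y_1-Y_2$, up to translations and reflections?}
\smallskip

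Here and below, reflections are point reflections. We answer this question in all dimensions.

\begin{theorem}\label{thm:main}
Let $n\geq2$. Every convex body $K$ in $\R^n$ is determined by the distribution of $Y_1-Y_2$, among all convex bodies, up to translations and reflections.
\end{theorem}

This is a special case of a more robust statement. Let $\varphi\not\equiv0$ be a seminorm on $\R^n$, let $\nu$ be the outer unit normal of $K$, let $\cH$ be the $(n-1)$-dimensional Hausdorff measure on $\bd K$, and put $\sigma_K:=\varphi(\nu)\cH$. A \emph{shell measure} on $K$ is a measure of the form
\[
\mu=\gamma\,\sigma_K+f\,dx,
\]
where $\gamma>0$ and $f$ is a nonnegative bounded measurable function vanishing outside $K$. We regard $\varphi$ as known, while $K$, $\gamma$ and $f$ are all unknown.

\begin{theorem}\label{thm:shell}
Let $n\geq2$ and let $\varphi$ be a norm. Let $\mu$ and $\mu'$ be shell measures on convex bodies $K$ and $L$ in $\R^n$. If $g_\mu=g_{\mu'}$, then $L$ is a translate of $K$ or of $-K$.
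\end{theorem}

\begin{theorem}\label{thm:plane}
For $n=2$, the conclusion of Theorem~\ref{thm:shell} holds for every seminorm $\varphi\not\equiv0$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking the Euclidean norm, $f=0$ and $\gamma=1/\cH(\bd K)$. In the plane, $\sigma_K$ is arc length in the seminorm obtained by rotating $\varphi$ by a right angle. So Theorem~\ref{thm:plane} settles the seminorm variant of the question as well. Subsection~\ref{sub:examples} shows that Theorem~\ref{thm:shell} fails for $\gamma=0$, that it fails for seminorms when $n\geq4$, and that $f$ cannot be recovered in general.

We know of no earlier answer to the boundary problem, even in the plane. The problem for solid bodies has a long history, surveyed in \cite{Bi23}. Its answer is positive in the plane (Averkov and Bianchi \cite{AB09}), for three-dimensional polytopes (Bianchi \cite{Bi09}), and within the class of sufficiently smooth bodies of positive curvature (Bianchi \cite{Bi16}). Recently Liu, Lu, Sun and Yang \cite{LLSY} proved it for all convex bodies in $\R^3$. For $n\geq4$ the answer is negative, because $P\times Q$ and $P\times(-Q)$ have the same covariogram (Bianchi \cite{Bi05}). Theorem~\ref{thm:main} shows that this ambiguity disappears when a body is replaced by its surface.

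Two ideas are taken from earlier work. The first is to write the two Laplace transforms as $A(\zeta)B(\zeta)$ and $A(\zeta)B(-\zeta)$. This is classical in phase retrieval \cite{Ro} and is the starting point of \cite{LLSY}. The second is to compare surface area measures and apply Minkowski's uniqueness theorem, as in \cite{Bi16,LLSY}. The comparison in \cite{Bi16} needs smoothness, and the one in \cite{LLSY} uses $L^2$ identities for characteristic functions. Ours rests instead on counting the zeros of $A$ and $B$ on lines. It suffices for $n\leq3$. Higher dimensions need two further arguments, which are described at the beginning of Section~\ref{sec:retrieval}.

The paper is organized as follows. Section~\ref{sec:background} contains background material. Section~\ref{sec:zeros} studies the zeros of $A$ and $B$, and Section~\ref{sec:asymptotics} gives a substitute for the stationary phase formula which is valid for every convex surface. Section~\ref{sec:retrieval} contains the proofs of the theorems and the examples. Section~\ref{sec:open} lists open questions.

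\section{Notations and background material}\label{sec:background}

The letters $c,C$ denote positive constants which may depend on the bodies and measures under study and may change from line to line. Subscripts indicate further dependence. For a function $G$ we write $\check G(\zeta)=G(-\zeta)$.

\subsection{Convex geometry}
Our general reference is \cite{Sch}. We write $h_K$ for the support function, $w_K=h_K+\check h_K$ for the width function and $F(K,u)$ for the face with outer normal $u$. The directional derivative
\[
h_K'(u;e)=\max\{e\cdot x:x\in F(K,u)\}
\]
is upper semicontinuous in $u$. A boundary point is \emph{regular} if it has a unique outer unit normal. Almost every boundary point is regular, and $K$ is the intersection of its supporting half-spaces at regular points. The surface area measure $S_K$ is the image of $\cH$ under $\nu$. It has barycenter $0$ and, by Minkowski's theorem, determines $K$ up to translation.

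Larman \cite{La} proved that the union of the relative boundaries of the proper faces of $K$ is $\cH$-null. Hence almost every $x\in\bd K$ lies in the relative interior of $F(K,\nu(x))$.

\subsection{Caps}
For $\eta\in\R^n$ put
\[
\ell_\eta(x):=h_K(\eta)-\eta\cdot x,\qquad v_K(\eta):=(1+|\eta|)\int_Ke^{-\ell_\eta}\,dx .
\]
Shrinking $K$ towards a point of $F(K,\eta)$, respectively towards $y\in K$ with ratio $1/(1+|\eta|)$, gives
\begin{gather}
\int_Ke^{-t\ell_\eta}\,dx\leq\max\{1,t^{-n}\}\int_Ke^{-\ell_\eta}\,dx\qquad(t>0),\label{eq:doubling}\\
\int_Ke^{-\ell_\xi(x)+\eta\cdot x}\,dx\geq c(1+|\eta|)^{-n}e^{-\ell_\xi(y)+\eta\cdot y}\int_Ke^{-\ell_\xi}\,dx.\label{eq:tilt}
\end{gather}
In particular $|\log v_K(\eta)|\leq C\log(2+|\eta|)$. A shell measure satisfies
\begin{equation}\label{eq:laplace}
c\,(1+\varphi(\eta))\int_Ke^{\eta\cdot x}dx\leq\int e^{\eta\cdot x}d\mu\leq C(1+|\eta|)\int_Ke^{\eta\cdot x}dx .
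\end{equation}
The upper bound is the divergence theorem for $(x-x_0)e^{\eta\cdot x}$, with $x_0$ interior to $K$. The lower bound with the factor $\varphi(\eta)$ follows from $\int e^{\eta\cdot x}\nu\,d\cH=\eta\int_Ke^{\eta\cdot x}dx$. For the factor $1$, choose $z\neq0$ with $\varphi(u)\geq|z\cdot u|$ for all $u$, and note that on each chord parallel to $z$ the exponential is largest at an endpoint.

\begin{lemma}\label{lem:caps}
Let $Z\subset\bd K$ be compact, $M\geq0$, $R\geq1$, and let $U(Z,M,R)$ be the set of $u\in\Sph$ with $\ell_{Ru}>M$ on $Z$. Then
\[
R^{n-1}\int_{U(Z,M,R)}v_K(Ru)^2\,du\leq C\big(\cH(\bd K\setminus Z)+e^{-M/4}+R^{-1}\big).
\]
In particular, $R^{n-1}\int_{\Sph}v_K(Ru)^2du\leq C$.
\end{lemma}

\begin{proof}
Let $0$ be interior to $K$ and put $K_z=(K-z)\cap(z-K)$. Then
\[
\Big(\int_Ke^{-\ell_\eta}\Big)^2=2^n\int_K\vol(K_z)e^{-2\ell_\eta(z)}dz .
\]
Since $\ell_\eta(z)\geq h_{K_z}(\eta)$, the Blaschke--Santal\'o inequality gives
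\[
\vol(K_z)\int_{\R^n}e^{-\ell_\eta(z)}d\eta\leq n!\vol(K_z)\vol(K_z^\circ)\leq C.
\]
Let $W=\{ru:R/2\leq r\leq R,\ u\in U(Z,M,R)\}$. As $\int_Ke^{-\ell_\eta}$ decreases along rays, the quantity to be estimated is at most $CR\int_K\sup_{\eta\in W}e^{-\ell_\eta(z)}dz$. Write $z=sx$ with $x\in\bd K$ and $0\leq s\leq1$. For $\eta\in W$ we have $\ell_\eta(sx)\geq s\ell_\eta(x)+c(1-s)R$, and $s\ell_\eta(x)\geq M/4$ if $x\in Z$ and $s\geq1/2$. Integration gives the bound. The last assertion is the case $Z=\emptyset$.
\end{proof}

\subsection{Fourier transforms}
We write $\hat\lambda(\xi)=\int e^{i\xi\cdot x}d\lambda(x)$. For bounded measurable $g,g_1$, continuous compactly supported $\psi$ and $R\geq1$,
\begin{gather}
\int_{|\xi|\leq R}|\widehat{g\cH}|^2d\xi\leq CR\int|g|^2d\cH,\label{eq:trace}\\
\lim_{R\to\infty}\frac1R\int\psi(\xi/R)\,\widehat{g\cH}\;\overline{\widehat{g_1\cH}}\,d\xi=(2\pi)^{n-1}\int g\bar g_1\int_\R\psi(t\nu)\,dt\,d\cH.\label{eq:AH}
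\end{gather}
These formulas go back to Agmon and H\"ormander \cite{AH}, and the usual proof applies to convex surfaces. Indeed, for a Schwartz function $\psi$ the expression under the limit equals $\iint R^{n-1}\hat\psi(R(x-y))g(x)\bar g_1(y)\,d\cH\,d\cH$. Balls of radius $r$ have $\cH$-measure at most $Cr^{n-1}$, so Schur's test gives \eqref{eq:trace}. Passing to the limit at the regular Lebesgue points of $g_1$ gives \eqref{eq:AH}.

Let $N=2n+2$, and let $\|g\|$ be the $C^N$ norm on a fixed large ball. For a measure $\lambda$ supported in the concentric ball of half the radius put $\lambda^*(\xi):=\sup_{\|g\|\leq1}|\widehat{g\lambda}(\xi)|$. Cutting off $g$ and using Fourier inversion, we get
\begin{equation}\label{eq:star}
\lambda^*(\xi)^2\leq C\int(1+|\omega|)^{-N}|\hat\lambda(\xi+\omega)|^2d\omega .
\end{equation}

\subsection{Subharmonic functions}
We use the following facts \cite[Theorem~4.1.9]{Ho}. A sequence of subharmonic functions on $\C^n$ which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If $f_k\to f$ in this sense, then Hartogs' lemma gives
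\begin{equation}\label{eq:hartogs}
\limsup f_k(\zeta_k)\leq f(\zeta)\qquad\text{whenever }\zeta_k\to\zeta .
\end{equation}
Convergence of subharmonic functions will always mean convergence in $L^1_{\rm loc}$.

\section{Zeros of the Laplace transforms}\label{sec:zeros}

Let $\mu,\mu'$ be shell measures on $K,L$, with coefficients $\gamma,\gamma'$, such that $g_\mu=g_{\mu'}$. Their masses are equal, and we normalize them to be $1$. The entire functions
\[
\Phi(\zeta)=\int e^{\zeta\cdot x}d\mu,\qquad\Psi(\zeta)=\int e^{\zeta\cdot x}d\mu'
\]
satisfy $\Phi\check\Phi=\Psi\check\Psi$ and $|\Phi(\zeta)|\leq\Phi(\re\zeta)\leq e^{h_K(\re\zeta)}$. By \eqref{eq:laplace} we have $w_K=w_L=:w$. The next lemma is standard; compare \cite{Ro} and \cite[Lemma~3.1]{LLSY}.

\begin{lemma}\label{lem:factor}
There are entire functions $A,B$, real on $\R^n$, such that $A(0)=B(0)=1$, $|A|,|B|\leq e^{C|\zeta|}$, and
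\[
\Phi=AB,\qquad\Psi=A\check B .
\]
\end{lemma}

\begin{proof}
The polar divisor of $\Psi/\Phi$ is part of the divisor of $\Phi$, so it has order at most one. By the theorem of Lelong and Stoll \cite[Chapter~3]{LG}, it is the divisor of an entire function $B$ of order at most one. The conditions $B(0)=1$, $\nabla B(0)=0$ make $B$ unique, hence real on $\R^n$. The zero divisor of $\Psi/\Phi$ is that of $\check B$. So, after multiplying $B$ by a real exponential, $\Psi/\Phi=\check B/B$. Put $A=\Phi/B$.

For $|\zeta|=1$, Hadamard's theorem gives $B(z\zeta)B(-z\zeta)=\prod(1-z^2/z_j^2)$. By Jensen's formula for $\Phi$, at most $Cr$ of the $z_j$ satisfy $|z_j|\leq r$. Hence $\log|B\check B|\leq C|\zeta|$ on $\C^n$. Each of the three logarithms on the right of
\[
2\log|B|=\log|B\check B|+\log|\Phi|-\log|\Psi|
\]
is subharmonic, vanishes at $0$ and is at most $C|\zeta|$. Its absolute value therefore has mean at most $Cr$ on $\{|\zeta|\leq r\}$. The submean inequality now gives $\log|B|\leq C|\zeta|$. The same argument applies to $A$.
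\end{proof}

Put $a_R=R^{-1}\log|A(R\,\cdot)|$ and $b_R=R^{-1}\log|B(R\,\cdot)|$. These families are relatively compact. A limit $(a,b)$ of $(a_R,b_R)$ along a sequence $R_k\to\infty$ is called a \emph{limit pair}.

Let $\cP$ be the set of pairs of plurisubharmonic functions $a,b\leq C|\zeta|$ which are invariant under complex conjugation and satisfy
\begin{equation}\label{eq:pair}
a(\zeta)+b(\zeta)\leq h_K(\re\zeta),\qquad a(\zeta)+b(-\zeta)\leq h_L(\re\zeta),
\end{equation}
with equality on $\C\R^n:=\{zu:z\in\C,\ u\in\R^n\}$. This set is convex and is invariant under the dilations $a^r=r^{-1}a(r\,\cdot)$, $b^r=r^{-1}b(r\,\cdot)$. By \eqref{eq:hartogs} it is compact, and convergence in $\cP$ implies pointwise convergence on $\C\R^n$.

For $(a,b)\in\cP$, both functions are continuous on $\C\R^n$, being upper semicontinuous with continuous sum. The Laplacian of $z\mapsto h_K(u\re z)$ is the measure $w(u)dt$ on the axis $z=it$. Hence
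\[
\Delta_za(zu)=p(u,t)\,dt,\qquad\Delta_zb(zu)=q(u,t)\,dt,\qquad p,q\geq0,\quad p+q=w(u).
\]
The densities $p,q$ are even in $t$, and their integrals over a bounded interval are continuous in $u$.

\begin{lemma}\label{lem:lines}
Let $(a,b)$ be the limit pair along $R_k$. Then $(a,b)\in\cP$. Moreover, if $u_k\to u$ in $\Sph$ and $\eta_k\in\R^n$ is bounded, then $a_{R_k}(zu_k+\eta_k/R_k)\to a(zu)$ as subharmonic functions of $z$, and likewise for $b$.
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:pair} pass to the limit. The sum of the two restricted functions is at most $h_K(u\re z)+o(1)$, and by \eqref{eq:laplace} it converges to $h_K(\pm u)$ at $z=\pm1$. So subsequential limits $\tilde a,\tilde b$ exist, and $\tilde a+\tilde b=h_K(u\re z)$ by the maximum principle. By \eqref{eq:hartogs}, $\tilde a(z)\leq a(zu)$ and $\tilde b(z)\leq b(zu)$. In view of \eqref{eq:pair}, equality holds throughout. The same reasoning applies to $\Psi$.
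\end{proof}

Thus the counting measure of the zeros of $z\mapsto A(R_kzu_k+\eta_k)$, divided by $R_k$, converges to $p(u,t)dt/2\pi$.

\begin{lemma}\label{lem:flat}
After translating $\mu$ and $\mu'$, one can choose a limit pair such that
\[
X_1:=\{u\in\R^n:q(u,\cdot)=0\},\qquad X_2:=\{u\in\R^n:p(u,\cdot)=0\}
\]
are linear subspaces with $X_1\cap X_2=\{0\}$, $a$ is invariant under translations by $X_2+iX_2$, and $b$ is invariant under translations by $X_1+iX_1$.
\end{lemma}

\begin{proof}
Multiplying $A$ and $B$ by real exponentials translates the measures and adds linear functions of $\re\zeta$ to $a$ and $b$. Let $\lin a$ be the subspace of those $e\in\R^n$ for which $a(\zeta+ze)=a(\zeta)+a(e)\re z$ identically. The set of limit pairs is closed and invariant under dilations. Choose a limit pair maximizing $\dim\lin a+\dim\lin b$. It suffices to show that $p(e,\cdot)=0$ implies $e\in\lin a$. The argument for $b$ is the same, and $X_1\cap X_2=\{0\}$ follows from $p+q=w$.

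If $p(e,\cdot)=0$, then $a(ze)$ is harmonic, hence equals $a(e)\re z$. We may assume $a(e)=0$. Let $(\bar a,\bar b)\in\cP$ be a limit point of
\[
\frac1{\log T}\int_1^T(a^r,b^r)\,\frac{dr}r,\qquad T\to\infty .
\]
Then $\bar a$ is positively homogeneous and vanishes on $\C e$. For real $u$, the function $\bar a(zu)$ is homogeneous, invariant under conjugation and harmonic for $\re z\neq0$. It is therefore a multiple of $\re z$ in each half-plane. Thus $\bar a=0$ on $i\R^n$.

For real $\xi$, the function $s\mapsto\bar a(i\xi+se)$ vanishes on $i\R$, and it is at most $o(|s|)$ by homogeneity and upper semicontinuity. By the theorems of Phragm\'en--Lindel\"of and Liouville it vanishes identically. Applying the former theorem to $z\mapsto\bar a(i\xi+se+z\eta)$, with $\eta$ real, we get $\bar a(i\xi+\eta+se)\leq C|\eta|$ for all $s\in\C$. So $\bar a$ is constant on every complex line parallel to $e$.

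The positive measures $\partial_e\bar\partial_ea^r$ thus have averages tending to $0$ along a sequence. Hence some limit $(a',b')$ of dilates of $(a,b)$ satisfies $\partial_e\bar\partial_ea'=0$. By positivity of the Levi form, $\partial_ea'$ is holomorphic. It is bounded, because on almost every line parallel to $e$ the function $a'$ is harmonic and at most $C|\zeta|$. So $\partial_ea'$ is constant and $e\in\lin a'$. Now $(a',b')$ is a limit pair with $\lin a'\supset\lin a$ and $\lin b'\supset\lin b$. By maximality, $e\in\lin a$.
\end{proof}

We fix this limit pair and a corresponding sequence $R_k$. The setting has two symmetries:
\begin{equation}\label{eq:sym}
(\mu,\mu',A,B)\mapsto(\mu,\check\mu',B,A),\qquad(\mu,\mu',A,B)\mapsto(\mu',\mu,A,\check B).
\end{equation}
The first exchanges $X_1$ and $X_2$, and the second preserves them.

The last lemma of this section bounds the variation of the phase by the number of zeros.

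\begin{lemma}\label{lem:winding}
Let $G_k$ be entire functions on $\C$ with $R_k^{-1}\log|G_k|\to f$. Assume that $\Delta f=q(t)dt$ on the axis $z=it$ and that $f(z)-f(-\bar z)=\kappa\re z$. Let $\theta_k(t)$ be a smooth argument of $e^{iR_k\kappa t}\,\overline{G_k(it)}/G_k(it)$. Then, for every compact interval $I$,
\[
\limsup R_k^{-1}\int_I|\theta_k'|\,dt\leq\int_Iq\,dt .
\]
\end{lemma}

\begin{proof}
Multiplying $G_k$ by $e^{-R_k\kappa z/2}$, we may assume $\kappa=0$. In a large disc centered at $0$ write $G_k=e^{H_k}\prod(z-z_j)$. The harmonic functions $R_k^{-1}\re H_k$ converge, with their derivatives, to a function which is even in $\re z$. By the Cauchy--Riemann equations, $e^{H_k}$ contributes $o(R_k)$ to $\int_I|\theta_k'|$. A zero $z_j$ contributes at most twice the angle under which $iI$ is seen from $z_j$. This bound, taken to be $2\pi$ on $iI$, is upper semicontinuous and vanishes on $i\R\setminus iI$. Since $R_k^{-1}\sum\delta_{z_j}\to q\,dt/2\pi$, the assertion follows.
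\end{proof}

\section{Asymptotics of the Fourier transform of a shell measure}\label{sec:asymptotics}

For a smooth surface of positive curvature, $\hat\sigma_K(\xi)$ is asymptotically a sum of two waves, coming from the points with normals $\pm\xi$. We show that this remains true, in quadratic mean, for every convex surface.

Fix a compact interval $J\subset(0,\infty)$ and a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $M\geq1$ and a shell measure $\mu$ on $K$ define
\begin{align*}
\alpha_g^\pm(\xi)&:=\gamma\int g\,\chi(\ell_{\pm\xi}/M)\,e^{\mp i\ell_{\pm\xi}}\,d\sigma_K,\\
E_M(\xi)&:=\sup_{\|g\|\leq1}\big|\widehat{g\mu}(\xi)-e^{ih_K(\xi)}\alpha_g^+(\xi)-e^{-ih_K(-\xi)}\alpha_g^-(\xi)\big| .
\end{align*}

\begin{proposition}\label{prop:waves}
The following assertions hold.
\begin{enumerate}[(I)]
\item $\limsup_{R\to\infty}R^{n-1}\int_{\Sph}\int_JE_M(Rtu)^2\,dt\,du\leq C/M$.
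\item For $t\in J$ and $u\in\Sph$,
\[
|\alpha_g^\pm(Rtu)|+|\partial_t\alpha_g^\pm(Rtu)|\leq C_M\,v_K(\pm Ru)\sup\{|g(x)|:x\in K,\ \ell_{\pm Ru}(x)\leq C_M\}.
\]
\item Let $g$ be smooth and let $\Sigma_g$ be the image of $\gamma^2\varphi(\nu)^2|g|^2\cH$ under $\nu$. Every weak limit point of the measures $R^{n-1}|\alpha_g^+(Rtu)|^2du\,dt$ on $\Sph\times J$ differs from $(2\pi/t)^{n-1}d\Sigma_g\,dt$ by at most $C_gM^{-1/2}$ in total variation.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (II) follows from the definition and \eqref{eq:laplace}.

To deduce (III) from (I), cover $\Sph$ by finitely many small open sets $U$. For each of them take a smooth $\psi$ which equals $1$ near $F(K,u)$ and $0$ near $F(K,-u)$ for all $u$ in the closure of $U$. For such directions and large $R$ we have $\alpha^+_{\psi g}=\alpha_g^+$ and $\alpha^-_{\psi g}=0$. So $|\alpha_g^+|$ differs from $|\widehat{\psi g\mu}|$ by at most $C_gE_M$. Now apply \eqref{eq:AH}; the part $f\,dx$ of $\mu$ is negligible by Plancherel's theorem.

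We turn to (I). By \eqref{eq:star} the part $f\,dx$ is again negligible, so let $\mu=\sigma_K$. For $w_K(\eta)\geq8$ and $m\geq1$ put
\[
T_m(\eta):=\sup_{g,\theta}\Big|\int g\,\theta(\ell_\eta)\,e^{im\eta\cdot x}d\sigma_K\Big| .
\]
Here $\|g\|\leq1$, and $\theta$ has $C^N$ norm at most $1$ and is supported in $[1,\min\{16,w_K(\eta)-1\}]$. For large $\xi$, let $m$ run through the numbers $2^jM\leq w_K(\xi)/8$, $j\geq0$, and let $m_*$ be the largest of them. The function $1-\sum_\pm\chi(\ell_{\pm\xi}/M)$ is the sum of the functions $\chi(\ell_{\pm\xi}/2m)-\chi(\ell_{\pm\xi}/m)$ and of $1-\sum_\pm\chi(\ell_{\pm\xi}/2m_*)$. Since $\ell_\xi+\ell_{-\xi}=w_K(\xi)$, it follows that
\[
E_M(\xi)\leq C\sum_m\big(T_m(\xi/m)+T_m(-\xi/m)\big).
\]
By the triangle inequality in $L^2$, it suffices to prove
\begin{equation}\label{eq:Tm}
\int_{8\leq w_K(\eta)\leq r}T_m(\eta)^2d\eta\leq Cm^{-n}r .
\end{equation}
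Indeed, the $m$-th term then has square integral at most $CR/m$ over $\{|\xi|\in RJ\}$.

Fix $\eta_0$ with $w_K(\eta_0)\geq8$. Let $Q=K\cap\{\ell_{\eta_0}\leq20\}$ and $\cN=\{\eta:w_Q(\eta-\eta_0)\leq\eps\}$, where $\eps$ is a small constant. For $\eta\in\cN$, convexity gives
\begin{equation}\label{eq:slow}
|\ell_\eta-\ell_{\eta_0}|\leq2\eps\max\{1,\ell_{\eta_0}/20\}\quad\text{on }K .
\end{equation}
Hence $v_K$ and $w_K$ change by bounded factors on $\cN$, and the caps belonging to $\eta$ and $\eta_0$ have comparable width functions. The norms $w_Q$ thus form a slowly varying metric. Consequently the domain of integration in \eqref{eq:Tm} can be covered with bounded overlap by such sets $\cN$; see \cite[Section~1.4]{Ho}. Since $\int_{|\eta|\leq Cr}v_K^2\leq Cr$ by Lemma~\ref{lem:caps}, it remains to show that
\begin{equation}\label{eq:local}
\frac1{\vol(\cN)}\int_\cN T_m^2\,d\eta\leq Cm^{-n}v_K(\eta_0)^2 .
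\end{equation}

By John's theorem, there are affine coordinates in which $Q$ lies between the balls of radii $1$ and $n$ about $0$, and $\eta_0$ is parallel to the first axis. In these coordinates $c\leq|\eta_0|\leq C$, and the functions $g\,\theta(\ell_\eta)$ have bounded $C^N$ norms. The measure $\sigma_K$ becomes $v_K(\eta_0)\tilde\varphi(\nu)\cH$ for a seminorm $\tilde\varphi\leq C|\cdot|$. This bound holds because, in the original coordinates, $Q$ contains a ball of radius $c/(1+|\eta_0|)$ and $(1+|\eta_0|)\vol(Q)\leq Cv_K(\eta_0)$.

By \eqref{eq:slow}, only the part of $\bd Q$ in the slab $1/2\leq\ell_{\eta_0}\leq w_Q(\eta_0)-1/2$ matters. Each hyperplane $\{x_1=\text{const}\}$ of this slab passes through the center of a ball of radius $c$ contained in $Q$. So a partition of unity splits this part of $\tilde\varphi(\nu)\cH$ into boundedly many measures $\lambda$ of the following kind. After a rotation fixing the first axis, $\lambda$ lives on the graph $x_2=\phi(x_1,x'')$ of a concave function with $|\nabla\phi|\leq C$. Its density with respect to $dx_1dx''$ has supremum and total variation at most $C$, since this is true of $\nabla\phi$.

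For $|s|\leq c$, the substitution $x_1\mapsto x_1+s\phi$ gives
\[
\hat\lambda(\xi_1,s\xi_1,\xi'')=\hat\rho_s(\xi_1,\xi''),
\]
where $\rho_s$ is a function on $\R^{n-1}$ with supremum and total variation at most $C$. Hence $\|\rho_s-\rho_s(\cdot+y)\|_2^2\leq C|y|$, and so $\int_{|\xi_1|\geq cm}|\hat\rho_s|^2\leq C/m$. As $d\xi_2=|\xi_1|ds$, we obtain
\[
\int_{m\cN+\omega}|\hat\lambda|^2d\xi\leq C\qquad\text{for }|\omega|\leq\eps m,
\]
provided $\eps$ is small. For $|\omega|>\eps m$ this integral is at most $Cm^n\leq C|\omega|^n$. By \eqref{eq:star}, $\int_{m\cN}(\lambda^*)^2\leq C$, which proves \eqref{eq:local}.
\end{proof}

\section{Retrieval results}\label{sec:retrieval}

We keep the setting of Section~\ref{sec:zeros} and abbreviate $R_k$ to $R$. The proof of Theorem~\ref{thm:shell} has three steps.

The first step (Lemma~\ref{lem:area}) shows that the surface area measures of $K$ and $L$ agree, up to a constant, outside $X_2$. The modulus of a sum of two waves determines the moduli of the two amplitudes up to their order. Exchanging them makes the phase of $\Psi/\Phi$ wind so fast that almost all zeros must belong to $B$. This step finishes the proof unless both $X_1$ and $X_2$ have dimension at least two.

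In the remaining case the projection of $K$ to $X_1+X_2$ is a product $D_1\times D_2$. The second step (Lemmas~\ref{lem:faces} and~\ref{lem:fibers}) shows that no fiber of this projection degenerates. So $K$ has a ridge of codimension two over $\bd D_1\times\bd D_2$.

The third step (Subsection~\ref{sub:ridge}) examines the four waves produced by this ridge. For a surface measure, two of them cancel at certain frequencies. The two that remain are incompatible with the factorization.

\subsection{Comparison of surface area measures (Theorem~\ref{thm:plane})}

\begin{lemma}\label{lem:area}
The measure $\varphi^2(\gamma^2S_K-\gamma'^2S_L)$ is odd and is concentrated on $X_2$.
\end{lemma}

\begin{proof}
Oddness follows from \eqref{eq:AH} and $|\hat\mu|=|\hat\mu'|$. For the second assertion we need an inequality on a single period.

\begin{claim}\label{cl:period}
Let $\delta>0$. Let $G$ be a continuous function and $\theta$ a real $C^1$ function on $[0,2\pi]$. For $\alpha^\pm,\beta^\pm\in\C$ put $\Lambda=\sum_\pm(|\alpha^\pm|^2+|\beta^\pm|^2)$. Then
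\begin{multline*}
\big||\alpha^+|^2-|\beta^+|^2\big|\Big(2\pi-\int|\theta'|\Big)\\
\leq\delta\Lambda+C_\delta\int\big(|G-\alpha^+-\alpha^-e^{-is}|^2+|e^{i\theta}G-\beta^+-\beta^-e^{-is}|^2\big)ds .
\end{multline*}
\end{claim}

\begin{proof}
Otherwise there is a sequence with $\Lambda=1$ for which the left side exceeds $\delta$ and the last integral tends to $0$. For the limiting coefficients, $|\alpha^+|\neq|\beta^+|$ and
\[
\frac{\beta^++\beta^-z}{\alpha^++\alpha^-z}
\]
has modulus one on the unit circle. It is therefore a nonconstant M\"obius map of the circle onto itself. Its value at $z=e^{-is}$ is the limit in measure of $e^{i\theta(s)}$. This is impossible, since each $e^{i\theta}$ takes values in an arc of length at most $2\pi-\delta$.
\end{proof}

Fix $J$ and $M$, and divide $J$ into intervals $I$ of length $\eps$ with midpoints $t_I$. For $u\in\Sph$ let $\alpha^\pm=\alpha_1^\pm(Rt_Iu)$, and let $\beta^\pm$ be the corresponding amplitudes of $\mu'$. Put
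\[
G(t)=e^{-iRth_K(u)}\Phi(iRtu),\qquad e^{i\theta(t)}G(t)=e^{-iRth_L(u)}\Psi(iRtu).
\]
By \eqref{eq:pair}, $b(zu)-b(-\bar zu)=(h_K-h_L)(u)\re z$. Lemmas~\ref{lem:lines} and~\ref{lem:winding}, applied along arbitrary sequences $u_k\to u$, therefore give $R^{-1}\int_I|\theta'|\leq\int_Iq(u,t)dt+o(1)$ uniformly in $u$. Apply Claim~\ref{cl:period} with $s=Rw(u)t$ to each period contained in $I$, and sum. Since $p=w-q$, we get
\begin{equation}\label{eq:compare}
\big||\alpha^+|^2-|\beta^+|^2\big|\int_I\frac{p(u,t)}{w(u)}dt\leq(\delta+o(1))\,\eps\Lambda+C_\delta\,\cE(u,I).
\end{equation}
Here $\cE(u,I)$ is the integral over $t\in I$ of the two squared errors. By Proposition~\ref{prop:waves} and Lemma~\ref{lem:caps},
\begin{align*}
\limsup_kR^{n-1}\sum_I\int\cE(u,I)\,du&\leq C/M+C_M\eps^2,\\
\limsup_kR^{n-1}\sum_I\int\eps\Lambda\,du&\leq C+C_M\eps .
\end{align*}
Let $\psi$ be continuous on $\Sph$ with $|\psi|\leq1$. On the left of \eqref{eq:compare} replace the first factor by $\psi(u)(|\alpha^+|^2-|\beta^+|^2)$. Integrate against $R^{n-1}du$ and sum over $I$. By Proposition~\ref{prop:waves}(II), replacing the squared amplitudes by their means over $I$ costs at most $C_M\eps$. Let $k\to\infty$, using Proposition~\ref{prop:waves}(III). Then let $\eps\to0$, $M\to\infty$ and $\delta\to0$, in this order. Applying the result to $\psi$ and $-\psi$, we find
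\[
\int_{\Sph}\frac{\psi(u)}{w(u)}\Big(\int_Jp(u,t)\,t^{1-n}dt\Big)\varphi(u)^2\,d(\gamma^2S_K-\gamma'^2S_L)(u)=0 .
\]
As $\psi$ and $J$ are arbitrary, the measure vanishes outside $X_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By \eqref{eq:sym} we may assume $\dim X_2\leq1$. In the plane, $w_K=w_L$ means that $S_K$ and $S_L$ have the same even part. Lemma~\ref{lem:area} then gives $\gamma=\gamma'$. It also shows that the odd measure $S_K-S_L$ is concentrated on $X_2\cup\{\varphi=0\}$, hence on at most two lines through $0$. Its barycenter is $0$, so it vanishes. Thus $L$ is a translate of $K$.
\end{proof}

From now on $\varphi$ is a norm. If $\dim X_2\leq1$, the same barycenter argument gives $\gamma^2S_K=\gamma'^2S_L$. Then $K$ and $L$ are homothetic and have equal widths, so they are translates. If $\dim X_1\leq1$, then $K$ and $-L$ are translates by \eqref{eq:sym}. To prove Theorem~\ref{thm:shell} it remains to exclude the case
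\begin{equation}\label{eq:case}
\dim X_1\geq2,\qquad\dim X_2\geq2 .
\end{equation}

\subsection{Opposite faces and fibers}

\begin{lemma}\label{lem:faces}
Let $x_0$ be a regular boundary point of $K$ with normal $u_0\notin X_1\cup X_2$, and let $e\in X_1\cup X_2$. Then $e\cdot x_0\leq h_K'(-u_0;e)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym} we may assume that $e\in X_2$ is a unit vector. Suppose that the inequality fails. We shall see that the weight $e^{\rho e\cdot x}$ then moves the zeros of $A$ on suitable lines by an amount proportional to $\rho$. This will contradict the invariance of $a$ in the direction $e$.

Choose a closed neighborhood $U$ of $u_0$ in $\Sph$ and a smooth $g_0$ with $g_0(x_0)=1$ such that $e\cdot x>h_K'(-u;e)$ for $x\in\supp g_0$ and $u\in U$. Shrinking $U$, choose a compact interval $J'\subset(0,\infty)$ over which $p(u,\cdot)$ and $q(u,\cdot)$ have positive integrals for all $u\in U$. Let $J=[t_0,t_1]\subset(0,\infty)$ contain $J'$ in its interior.

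\begin{claim}\label{cl:select}
Along a subsequence, there are $u_k\to u$ in $U$ such that, with $N_k:=v_K(Ru_k)$, the following hold.
\begin{enumerate}[(a)]
\item $h_K'(u;e)>h_K'(-u;e)$.
\item $v_K(-Ru_k)$ and $v_L(\pm Ru_k)$ are at most $CN_k$, and
\[
\int_{-R}^R\int_J|\Phi(iRtu_k+ise)|^2\,dt\,\frac{ds}{1+s^2}\leq CN_k^2 .
\]
\item For both $\mu$ and $\mu'$, and all $j\geq1$, $\limsup_kN_k^{-2}\int_JE_{4^j}(Rtu_k)^2dt\leq C2^{-j}$.
\item There are $y_k^+\in K$ with $\ell_{Ru_k}(y_k^+)\leq C$ and $e\cdot y_k^+\to h_K'(u;e)$.
\item Either $v_K(-Ru_k)=o(N_k)$ (the \emph{one-sided case}), or $v_K(-Ru_k)\geq cN_k$ and there are $y_k^-\in K$ with $\ell_{-Ru_k}(y_k^-)\leq C$ and $e\cdot y_k^-\to h_K'(-u;e)$.
\end{enumerate}
\end{claim}

\begin{proof}
By the theorems of Larman and Lusin, there are compact sets $Z_j$ of regular points and numbers $r_j>0$ with the following properties: $\cH(\bd K\setminus Z_j)\leq4^{-j}$, the function $h_K'(\nu(\cdot);e)$ is continuous on $Z_j$, and
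\begin{equation}\label{eq:interior}
x+r_j(x-y)\in K\qquad\text{for }x\in Z_j,\ y\in F(K,\nu(x)).
\end{equation}
Define functions of $u\in\Sph$, depending on $k$, as follows. Let $Q_0$ be the sum of $v_K(-Ru)^2$, $v_L(\pm Ru)^2$ and the double integral in (b), with $u$ in place of $u_k$. For $j\geq1$, let $Q_j$ be the sum of the integrals $\int_JE_{4^j}(Rtu)^2dt$ for $\mu$ and $\mu'$ and of
\[
\sum_\pm v_K(\pm Ru)^2\,\one_{U(Z_j,8j,R)}(\pm u).
\]
By \eqref{eq:trace}, Lemma~\ref{lem:caps} and Proposition~\ref{prop:waves}(I), $\limsup_kR^{n-1}\int Q_j\leq C4^{-j}$. So, if $j(k)\to\infty$ slowly enough, then $Q:=\sum_{j\leq j(k)}2^jQ_j$ satisfies $R^{n-1}\int Q\leq C$.

Apply Proposition~\ref{prop:waves}(II) and (III) to $g_0$, with a fixed large $M$. Let $U_k$ be the set of $u\in U$ for which $K\cap\{\ell_{Ru}\leq C_M\}$ meets $\supp g_0$. Since $\Sigma_{g_0}$ charges the interior of $U$, we get $R^{n-1}\int_{U_k}v_K(Ru)^2du\geq c$. Hence there is $u_k\in U_k$ with $Q(u_k)\leq CN_k^2$. Pass to a subsequence along which $u_k$ and $v_K(-Ru_k)/N_k$ converge. Then (b) and (c) hold. The face $F(K,u)$ meets $\supp g_0$, which gives (a).

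For a fixed large $j$ and all large $k$, the bound on $Q(u_k)$ forces $u_k\notin U(Z_j,8j,R)$. So there is $x_k\in Z_j$ with $\ell_{Ru_k}(x_k)\leq8j$. Let $y_k^+$ maximize $e\cdot y$ on $F(K,\nu(x_k))$. By \eqref{eq:interior}, $\ell_{Ru_k}(y_k^+)\leq8j(1+1/r_j)$. Every limit point of $x_k$ lies in $Z_j$ and has normal $u$, so $e\cdot y_k^+\to h_K'(u;e)$. This proves (d). If $v_K(-Ru_k)\geq cN_k$, the same argument applies to $-u_k$.
\end{proof}

Put $I_k(g)=N_k^{-1}\big(\int_J|\widehat{g\mu}(Rtu_k)|^2dt\big)^{1/2}$. By (b), (c) and Proposition~\ref{prop:waves}(II), we have $I_k(g)\leq C\|g\|$. For the same reasons, $I_k(g_k)\to0$ if $\|g_k\|$ is bounded and $g_k$ vanishes on a fixed neighborhood of $F(K,u)\cup F(K,-u)$. In the one-sided case, vanishing near $F(K,u)$ is enough.

Let $\Omega^+$ be the open triangle with vertices $it_0$, $it_1$ and $2-i(t_0+t_1)/2$, and let $\Omega^-$ be its mirror image in the imaginary axis. Then $\pm1\in\Omega^\pm$. Let $\omega^\pm$ be the harmonic measure of $\Omega^\pm$ at $\pm1$. It has bounded density, and we put $\omega_0=\omega^\pm(iJ)$. For an entire function $G$ define
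\begin{align*}
\cM_G^\pm(\zeta)&=\int\log|G(Rzu_k+\zeta)|\,d\omega^\pm(z),\\
m_G^\pm(\zeta)&=\cM_G^\pm(\zeta)-\log|G(\pm Ru_k+\zeta)| .
\end{align*}
By Jensen's formula, $m_G^\pm(\zeta)$ is the sum of the Green function of $\Omega^\pm$ with pole $\pm1$ over the zeros of $z\mapsto G(Rzu_k+\zeta)$. In particular it is nonnegative.

If $\re\zeta_k\to\eta$, then for large $k$, uniformly in $\im\zeta_k$,
\begin{equation}\label{eq:upper}
\cM_\Phi^\pm(\zeta_k)\leq Rh_K(\pm u_k)+\log N_k+(1-\omega_0)h_K'(\pm u;\eta)+\omega_0\log I_k(e^{\zeta_k\cdot x})+C,
\end{equation}
with $C$ independent of $\eta$. To see this, use Jensen's inequality on the side $iJ$. On the other two sides put $r=|\re z|$. By \eqref{eq:laplace}, \eqref{eq:doubling} and (b), $|\Phi(Rzu_k+\zeta_k)|$ is at most $Cr^{-n}N_ke^{rRh_K(\pm u_k)}$ times the mean of $e^{\re\zeta_k\cdot x}$ on $K$ with weight $e^{-r\ell_{\pm Ru_k}}$. This mean is bounded, and its upper limit is at most $e^{h_K'(\pm u;\eta)}$. Since $\int r\,d\omega^\pm=1$, Fatou's lemma gives \eqref{eq:upper}. The analogous bound holds for $\Psi$ and $L$.

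\begin{claim}\label{cl:move}
Let $\rho=\kappa\tau$, where $\kappa=0$ in the one-sided case and
\[
\kappa=w(u)/\big(h_K'(u;e)-h_K'(-u;e)\big)
\]
otherwise. For all large $\tau$, both $m_A^-(\rho e)$ and $m_B^-(\rho e)$ have lower limit at least $c\tau$.
\end{claim}

\begin{proof}
Let $\eta_k=\rho e-\tau u_k$ and $\eta=\lim\eta_k$. Unless we are in the one-sided case, the choice of $\kappa$ gives $h_K'(-u;\eta)=h_K'(u;\eta)$. So the function $\psi(x)=\chi(\eta\cdot x-h_K'(u;\eta))$ satisfies $I_k((1-\psi)e^{\eta_k\cdot x})\to0$ in both cases. For large $k$ it follows that
\[
I_k(e^{\eta_k\cdot x})\leq C\|\psi e^{\eta_k\cdot x}\|+o(1)\leq C\tau^Ne^{h_K'(u;\eta)} .
\]
On the other hand, \eqref{eq:laplace}, \eqref{eq:tilt} and (d) give
\[
\log\Phi(Ru_k+\eta_k)\geq Rh_K(u_k)+\log N_k+h_K'(u;\eta)-C\log\tau .
\]
Together with \eqref{eq:upper}, these estimates yield $m_\Phi^+(\eta_k)\leq C\log\tau$.

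Let $\Pi$ be a fixed thin rectangle $\{|\re z|\leq c,\ \im z\in J'\}$. The Green functions of $\Omega^\pm$ are at least $c|\re z|$ near $iJ'$. Hence $z\mapsto\Phi(Rzu_k+\rho e)$ has at most $CR\tau^{-1}\log\tau$ zeros in $\Pi$ with $\re z>-\tau/2R$. By Lemma~\ref{lem:lines}, each of the factors $A$ and $B$ has at least $cR$ zeros in $\Pi$, with $c$ independent of $\tau$. For large $\tau$, at least half of them satisfy $\re z\leq-\tau/2R$. Each such zero contributes at least $c\tau/R$ to $m_A^-(\rho e)$ or $m_B^-(\rho e)$.
\end{proof}

\begin{claim}
The one-sided case does not occur.
\end{claim}

\begin{proof}
Suppose it does. Since $\Psi=A\check B$, we have $m_\Psi^-(0)\geq m_A^-(0)$ and $m_\Psi^+(0)\geq m_{\check B}^+(0)=m_B^-(0)$. Both tend to infinity by Claim~\ref{cl:move}. Then \eqref{eq:upper} for $\Psi$ and \eqref{eq:laplace} give $v_L(\pm Ru_k)=o(N_k)$. By (c) and Proposition~\ref{prop:waves}(II), $\int_J|\Psi(iRtu_k)|^2dt=o(N_k^2)$. As $|\Psi|=|\Phi|$ on $i\R^n$, this says $I_k(1)\to0$. Now \eqref{eq:upper} and \eqref{eq:laplace} give $m_\Phi^+(0)\to-\infty$, which is absurd.
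\end{proof}

\begin{claim}\label{cl:stay}
For $\rho\geq2$ we have $\limsup_km_A^-(\rho e)\leq C\log\rho$.
\end{claim}

\begin{proof}
Consider the subharmonic function of $s\in\C$
\[
W_k(s)=\cM_A^-(se)+\log|B(-Ru_k+se)|-Rh_K(-u_k)-\log N_k .
\]
Since $e\in X_2$ and $a(zu)$ is harmonic for $\re z<0$, we have
\[
\int a(zu+se)\,d\omega^-(z)=a(-u)=a(-u+se).
\]
So \eqref{eq:hartogs}, Fatou's lemma and \eqref{eq:pair} give, uniformly for $|s|\leq1$,
\[
R^{-1}W_k(Rs)\leq h_K(-u+e\re s)-h_K(-u)+o(1).
\]
Fix $0<\eps<1$ and put $d_\eps=(h_K(-u+\eps e)-h_K(-u))/\eps$. We apply the maximum principle to $W_k(s)-d_\eps\re s$ in the half-disc $\{|s|<\eps R,\ \re s>0\}$.

On the circular arc this function is at most $o(R)$, by convexity of $h_K$. The harmonic measure of the arc at $\rho$ is $O(1/R)$. On the diameter, $m_B^-\geq0$ and \eqref{eq:upper} give $W_k(iy)\leq C+\log^+I_k(e^{iye\cdot x})$. There the harmonic measure at $\rho$ has density at most $\rho/(1+y^2)$. By (b) and Jensen's inequality, $\limsup W_k(\rho)\leq d_\eps\rho+C\log\rho$. Letting $\eps\to0$ we obtain
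\[
\limsup_k W_k(\rho)\leq\rho\,h_K'(-u;e)+C\log\rho .
\]
Finally, by \eqref{eq:laplace}, \eqref{eq:tilt} and (e), for large $k$,
\begin{align*}
W_k(\rho)&=m_A^-(\rho e)+\log\Phi(-Ru_k+\rho e)-Rh_K(-u_k)-\log N_k\\
&\geq m_A^-(\rho e)+\rho\,h_K'(-u;e)-C\log\rho .\qedhere
\end{align*}
\end{proof}

Claims~\ref{cl:move} and~\ref{cl:stay} contradict each other for large $\tau$. This proves Lemma~\ref{lem:faces}.
\end{proof}

Assume \eqref{eq:case}. An invertible linear map takes $\mu,\mu'$ to shell measures for another norm. We may therefore assume that $\R^n=X_1\times X_2\times Y$ is an orthogonal decomposition. Let $\pi$ be the projection onto $X=X_1\times X_2$. On $\R^n$ we have $h_K=a+b$ and $h_L=a+\check b$. By Lemma~\ref{lem:flat}, for $e_i\in X_i$,
\begin{equation}\label{eq:additive}
h_K(u+e_1+e_2)+h_K(u)=h_K(u+e_1)+h_K(u+e_2),
\end{equation}
and $h_L(e_1+e_2)=h_K(e_1)+h_K(-e_2)$. Hence there are convex bodies $D_i\subset X_i$ with
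\[
\pi K=D_1\times D_2,\qquad\pi L=D_1\times(-D_2).
\]
Let $\sigma_i$ be the measure $\sigma_{D_i}$ formed in $X_i$ with the restriction of $\varphi$.

\begin{lemma}\label{lem:fibers}
The image of $\mu$ under $\pi$ is
\[
\pi_*\mu=V\cdot(\sigma_1\otimes\one_{D_2}+\one_{D_1}\otimes\sigma_2)+f_0\,dx,
\]
where $f_0$ is bounded with compact support, and $V$ is Lipschitz and strictly positive on $D_1\times D_2$. The same holds for $\mu'$, with $-D_2$ in place of $D_2$.
\end{lemma}

\begin{proof}
This is clear if $Y=\{0\}$, so let $m=\dim Y\geq1$. Let $K(x)\subset Y$ be the fiber over $x\in\pi K$, and put $V(x)=\gamma\vol_m K(x)$.

Let $(x,y)$ be a regular boundary point with normal $u\notin X_1\cup X_2$, and let $u_Y$ be the $Y$-component of $u$. By \eqref{eq:additive}, the inequality of Lemma~\ref{lem:faces} extends to all $e\in X$. This means that $F(K,-u)$ contains a point $(x,y')$. Consequently
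\begin{equation}\label{eq:width}
w_{K(x)}(u_Y)\geq(y-y')\cdot u_Y=w(u)\geq c,\qquad\text{and so}\qquad|u_Y|\geq c .
\end{equation}
By the coarea formula, the part of $\gamma\sigma_K$ carried by these points projects to a bounded function. So does $f\,dx$. The other regular points are those lying over the boundary of $D_1\times D_2$, and they give the main term.

For almost every $x$, almost every $y\in\bd K(x)$ yields a regular point as above. So \eqref{eq:width} shows that $w_{K(x)}\geq c$ almost everywhere with respect to $S_{K(x)}$. A convex body $P\subset\R^m$ with centroid $0$, surface area $S$ and inradius $r$ satisfies $h_P\geq w_P/(m+1)$ and
\[
\frac1m\int h_P\,dS_P=\vol_m P\leq rS .
\]
Hence $K(x)$ has inradius at least $c$ for almost every $x$, and by compactness for every $x\in\pi K$. Thus $V\geq c$.

Finally, $K(x)$ is defined by the inequalities $y\cdot u_Y\leq h_K(u)-x\cdot\pi u$, where $|u_Y|\geq c$. So, for $x'$ near $x$, the fiber $K(x')$ contains the copy of $K(x)$ shrunk towards its incenter with ratio $1-C|x-x'|$. Therefore $V$ is Lipschitz. The assertion for $\mu'$ follows by \eqref{eq:sym}.
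\end{proof}

\subsection{Cancellation at the ridge (Theorem~\ref{thm:shell})}\label{sub:ridge}

We still assume \eqref{eq:case}. For $\xi=(\xi_1,\xi_2)\in X$ with $\xi_i\neq0$ put $u_i=\xi_i/|\xi_i|$. For $z\in\C^2$ put
\[
e_K^\pm(z)=\exp\big(\pm z_1h_K(\pm u_1)\pm z_2h_K(\pm u_2)\big),
\]
and define $e_L^\pm$ in the same way. We shall consider approximations of the form
\begin{equation}\label{eq:two}
\begin{aligned}
|\Phi(i\xi+z_1u_1+z_2u_2)-\alpha^+e_K^+(z)-\alpha^-e_K^-(z)|&\leq\cE,\\
|\Psi(i\xi+z_1u_1+z_2u_2)-\beta^+e_L^+(z)-\beta^-e_L^-(z)|&\leq\cE,
\end{aligned}
\qquad|z_1|,|z_2|\leq T,
\end{equation}
and we now write $\Lambda=\sum_\pm(|\alpha^\pm|+|\beta^\pm|)$. Call $\xi$ \emph{$T$-exceptional} if, for $G(z)=B(i\xi+zu_1)$ or for $G(z)=A(i\xi+zu_2)$, either $G$ has a zero with $|z|\leq T$, or the argument of $\bar G/G$ has variation at least $1$ on $[0,iT]$.

\begin{lemma}\label{lem:exceptional}
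There is $T\geq1$ such that \eqref{eq:two} with $\Lambda>T\cE$ implies that $\xi$ is $T$-exceptional.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $T\to\infty$, divide by $\Lambda$, and pass to a subsequence. The two functions of $z$ converge locally uniformly to $\alpha^+e_K^++\alpha^-e_K^-$ and $\beta^+e_L^++\beta^-e_L^-$. These limits have the same modulus on $i\R^2$, so neither is identically zero.

Suppose that $\alpha^+\alpha^-\neq0$. Then the first limit has a simple zero along a line $w(u_1)z_1+w(u_2)z_2=\text{const}$. By Rouch\'e's theorem, the approximating functions vanish on nearby analytic discs which meet both coordinate axes at bounded distance. On such a disc $A$ or $B$ vanishes identically. In either case $\xi$ is exceptional, a contradiction.

So exactly one of $\alpha^\pm$ is nonzero. Comparing moduli, exactly one of $\beta^\pm$ is nonzero. Recall that $h_L(\pm u_1)=h_K(\pm u_1)$ and $h_L(\pm u_2)=h_K(\mp u_2)$. If the two surviving signs differ, then at $z=(is,0)$ the quotient $\Psi/\Phi=\bar B/B$ converges to a multiple of $e^{\pm isw(u_1)}$. If they agree, then at $z=(0,is)$ the quotient $\bar\Psi/\Phi=\bar A/A$ converges to a multiple of $e^{\pm isw(u_2)}$. Again $\xi$ is exceptional.
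\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
We derive a contradiction from \eqref{eq:case}. Fix $T$ as in Lemma~\ref{lem:exceptional}. In the unit sphere of $X_i$ choose a closed cap $U_i$ with $S_{D_i}(U_i)>0$ and $S_{D_i}(\pm\bd U_i)=0$. Take it so small that some smooth function $s_i$ on $X_i$ equals $\pm1$ near $F(D_i,\pm u)$ for all $u\in U_i$. For small $\delta>0$ let
\[
\Gamma_i=\{tu:t>0,\ u\in U_i,\ 1\leq\varphi(tu)\leq1+\delta\},\qquad\Gamma=\Gamma_1\times\Gamma_2 .
\]
Choose a polynomial $P$ with $|V-P|\leq\delta^2$ on $\pi K$, and put
\[
\lambda_R=\frac1{iR}\,P\cdot(s_1+s_2)\,\sigma_1\otimes\sigma_2 .
\]
Below, constants without subscripts do not depend on $\delta$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:ridge}
\lim_k\int_{R\Gamma}|\hat\lambda_R|^2\geq c\delta^2,\qquad\limsup_k\int_{R\Gamma}\big((\pi_*\mu-\lambda_R)^*\big)^2\leq C\delta^4 .
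\end{equation}
Expand $P$ in monomials and apply \eqref{eq:AH} in $X_1$ and in $X_2$. The first limit equals a constant times $\delta^2\iint P^2(s_1+s_2)^2d\sigma_1d\sigma_2$, where the $i$-th integral is over the points with normal in $\pm U_i$. This is at least $c\delta^2$, because $V\geq c$.

For a Lipschitz function $g$ on $D_i$ the divergence theorem gives
\begin{equation}\label{eq:div}
i\,\widehat{g\one_{D_i}}(\xi_i)=|\xi_i|^{-2}\,\xi_i\cdot\big(\widehat{g\nu\cH}-\widehat{\one_{D_i}\nabla g}\big)(\xi_i).
\end{equation}
Let $W$ be Lipschitz on $\pi K$. By \eqref{eq:div} in one variable and \eqref{eq:trace} in both, the transforms of $W\sigma_1\otimes\one_{D_2}$ and $W\one_{D_1}\otimes\sigma_2$ have square integrals at most $C\sup|W|^2+C_W/R$ over $\{cR\leq|\xi_1|,|\xi_2|\leq CR\}$. So replacing $V$ by $P$ causes an error whose square integral is at most $C\delta^4+o(1)$. The term $f_0$ contributes $o(1)$ by Plancherel's theorem.

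Next we replace $\one_{D_i}$ by $s_i\sigma_i/(iR)$. By \eqref{eq:div}, the measure $iR\one_{D_i}-s_i\sigma_i$ obeys \eqref{eq:AH} on $\Gamma_i$ with the additional factor $|1/t-s_i\varphi(\nu)|^2$ under the integrals on the right. For $t\nu\in\Gamma_i$ this factor is at most $\delta^2\varphi(\nu)^2$. Expanding in monomials as before, we see that this error also has square integral at most $C\delta^4+o(1)$.

We have shown that the transform of $\pi_*\mu-\lambda_R$ has square integral at most $C\delta^4+o(1)$ over $R\Gamma$. The same holds over $R\Gamma+\omega$ for fixed $\omega$, since the factor $e^{i\omega\cdot x}$ does not affect the argument. These integrals are bounded by $C_\delta(1+|\omega|)^n$: use the estimate involving $W$ for $|\omega|\leq cR$, and the trivial estimate otherwise. Now \eqref{eq:star} and Fatou's lemma give \eqref{eq:ridge}.

\smallskip
\emph{Step 2.} We obtain \eqref{eq:two} on $R\Gamma$. With $\psi_i^\pm=(1\pm s_i)/2$ we have
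\[
s_1+s_2=2(\psi_1^+\psi_2^+-\psi_1^-\psi_2^-).
\]
The mixed products are absent; this is the cancellation mentioned above. For a monomial $g$, apply Proposition~\ref{prop:waves} to $\sigma_i$ and the weight $g\psi_i^\pm e^{z_iu_i\cdot x}$. For large $R$ only the wave with the sign $\pm$ occurs. On the cap which carries it, $e^{z_iu_i\cdot x}$ differs from $e^{\pm z_ih_K(\pm u_i)}$ by at most $C_M/R$. Multiply the expansions for $i=1,2$, sum over the monomials of $P$, and take $M$ large in terms of $\delta$. Do the same for $\mu'$, to which the second estimate in \eqref{eq:ridge} applies equally. We obtain \eqref{eq:two} for all $\xi\in R\Gamma$, with
\begin{equation}\label{eq:bounds}
\limsup_k\int_{R\Gamma}\cE^2\,d\xi\leq C\delta^4,\qquad\Lambda(\xi)\leq\frac{C_\delta}R\sum_\pm v_{D_1}(\pm Ru_1)\,v_{D_2}(\pm Ru_2).
\end{equation}

\smallskip
\emph{Step 3.} Let $\Xi$ be the set of $T$-exceptional $\xi\in R\Gamma$ with $|\Phi(i\xi)|\geq e^{-R}$. We show that $\int_\Xi\Lambda^2\to0$.

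Write $\xi_i=Rt_iu_i$. Consider any sequence of segments $\{Rt_1u_1+\xi_2\}\subset R\Gamma$, with $t_1$ variable, each of which meets $\Xi$. The functions $R^{-1}\log|B(i\xi_2+Rzu_1)|$ do not tend to $-\infty$, since $|B|\geq e^{-CR}$ on $i\Xi$. By \eqref{eq:hartogs} and the invariance of $b$ along $X_1$, each of their limit points is bounded above on $\C$, hence constant. So $B(i\xi_2+Rzu_1)$ has $o(R)$ zeros in any fixed disc. By Lemma~\ref{lem:winding}, the argument of $\bar B/B$ has variation $o(R)$ on any fixed interval of the imaginary axis. It follows that the values of $t_1$ for which $B$ makes $\xi$ exceptional form a set of measure $o(1)$, uniformly over these segments. The same holds for $A$ and $t_2$.

Hence $\{(t_1,t_2):\xi\in\Xi\}$ has measure $o(1)$, uniformly in $u_1,u_2$. The bound for $\Lambda$ in \eqref{eq:bounds} does not depend on $t_1,t_2$. Lemma~\ref{lem:caps}, applied to $D_1$ and $D_2$, now gives $\int_\Xi\Lambda^2\to0$.

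\smallskip
To conclude, note that $|\Phi(i\xi)|\leq\Lambda+\cE$ on $R\Gamma$. Outside $\Xi$, either $|\Phi(i\xi)|<e^{-R}$ or, by Lemma~\ref{lem:exceptional}, $\Lambda\leq T\cE$. Therefore
\[
\limsup_k\int_{R\Gamma}|\Phi(i\xi)|^2d\xi\leq C\delta^4 .
\]
But $\Phi(i\xi)=\widehat{\pi_*\mu}(\xi)$ on $X$, so by \eqref{eq:ridge} this upper limit is at least $c\delta^2$ for small $\delta$. This contradiction excludes \eqref{eq:case} and proves the theorem.
\end{proof}

\subsection{Examples of nondetermination}\label{sub:examples}

\emph{The surface term is needed.} Let $P$ be a simplex. The bounded densities $\one_P*\one_P$ and $\one_P*\one_{-P}$ have the same covariogram. Their supports are the simplex $2P$ and the centrally symmetric body $P-P$.

\emph{Seminorms do not suffice for $n\geq4$.} Let $\varphi(u)=(u_1^2+u_2^2)^{1/2}$, and let $P\subset\R^2$ and $Q\subset\R^{n-2}$ be simplices. Then $\sigma_{P\times Q}=\sigma_P\otimes\one_Q$. So the bodies $P\times Q$ and $P\times(-Q)$ of \cite{Bi05} carry shell measures with the same covariogram.

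\emph{The filling is not determined.} Let $\varphi$ be the Euclidean norm, let $K$ have $C^\infty$ boundary and no center of symmetry, and let $d$ be the distance from $\bd K$. Take $\psi$ smooth on $K$, positive in the interior, equal to $d+\kappa d^2$ near $\bd K$, and zero outside $K$. In the sense of distributions,
\[
\mu_\pm:=(\tau+\Delta\pm\partial_1)\psi=\sigma_K+(\tau\psi+\Delta\psi\pm\partial_1\psi)\one_K .
\]
If first $\kappa$ and then $\tau$ is chosen large, both are shell measures. Their Fourier transforms have the same modulus, because $\tau-|\xi|^2\pm i\xi_1$ are complex conjugates. They are different, and since $K$ is not centrally symmetric, no translation or reflection takes one to the other.

\section{Open questions}\label{sec:open}

\begin{enumerate}[(1)]
\item Does Theorem~\ref{thm:shell} hold in $\R^3$ for all nonzero seminorms?
\item The surface measure is one of the curvature measures of $K$. For which other curvature measures does the covariogram determine $K$?
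\item Our proof uses compactness several times and gives no stability estimate. How well does an approximate knowledge of the distribution of $Y_1-Y_2$ determine $K$?
\item The covariogram generated by surface area in the sense of \cite{AB15} equals $\sigma_K*\one_{-K}+\sigma_{-K}*\one_K$ almost everywhere. It is not of the form $g_\mu$, and Lemma~\ref{lem:factor} does not apply to it. Does it determine every convex body in $\R^3$?
\end{enumerate}

\end{document}
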